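\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{parn}{}[subsection]
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dlog}{d\!\log}

\begin{document}

\title{On the extent of non-cancellation for algebraic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that cancellation by the punctured affine line fails for smooth complex affine varieties of dimension $d$ and logarithmic Kodaira dimension $\kappa$ exactly when $(d,\kappa)=(2,1)$, or $d\geq3$ and $\kappa\neq d$. In each of these cases there are arbitrarily large families of rational factorial counter-examples. Infinite families do not exist: we describe all the varieties which become isomorphic to a given one after multiplication by a torus, and show that they are parametrized by a finite abelian group. Every finite abelian group occurs, and a one-dimensional torus always suffices.
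\end{abstract}
\maketitle

The Cancellation Problem asks to what extent a variety $X$ is determined by its cylinder $X\times\A^1$. In its multiplicative version, the line is replaced by the punctured line $T=\A^1_*$ or by a torus $T^r$. Let us call $Y$ a \emph{partner} of $X$ if $X\times T^r\simeq Y\times T^r$ for some $r\geq1$. Partners are counted up to isomorphism, and $X$ is one of them. We say that cancellation holds for $X$ if it is the only one.

Cancellation holds for smooth complex varieties of log-general type by Iitaka--Fujita \cite{IF}, and for affine curves by Yoshida \cite{Yo} and Freudenburg \cite{Fr}. Yoshida also gave a two-dimensional counter-example. Dubouloz \cite{Du} constructed, in every dimension $d\geq2$, pairs of non-isomorphic smooth factorial affine varieties of (logarithmic) Kodaira dimension $\kappa=d-1$ with isomorphic $\A^1_*$-cylinders. He showed that there are no such pairs among smooth factorial affine surfaces with $\kappa\neq1$, and asked about varieties of low Kodaira dimension in general. Dubouloz and Poloni \cite{DP} then dealt with $\kappa=-\infty$: there are no counter-examples among smooth affine surfaces, but there are some in higher dimension. To our knowledge, the range $0\leq\kappa\leq d-2$ has remained open apart from factorial surfaces, and so has the question of how many partners a variety can have.

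Our first result gives the exact range in which cancellation fails. We denote Euler's function by $\varphi$.

\begin{thmA}
Let $d\geq1$ and $\kappa\in\{-\infty,0,\ldots,d\}$, and consider the condition
\begin{equation}
(d,\kappa)=(2,1),\qquad\text{or}\qquad d\geq3\ \text{ and }\ \kappa\neq d.\tag{$*$}
\end{equation}
\begin{enumerate}
\item[(a)] If $(*)$ is not satisfied, then cancellation holds for every smooth complex affine variety of dimension $d$ and Kodaira dimension $\kappa$.
\item[(b)] If $(*)$ is satisfied, then for every $n\geq3$ there is a smooth rational factorial $\A^1_*$-uniruled complex affine variety of dimension $d$ and Kodaira dimension $\kappa$ with exactly $\varphi(n)/2$ partners. These all have isomorphic $\A^1_*$-cylinders.
\end{enumerate}
\end{thmA}

For instance, the threefolds $\{xyz=1+x+ty^5\}$ and $\{xyz=1+x+t^2y^5\}$ in $\A^3\times T$ form a counter-example of Kodaira dimension $0$.

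The exact count comes from our second result, which needs no smoothness, affineness or characteristic assumption. It involves an integer $n(X)\geq0$, the \emph{index} of $X$, which records how families of automorphisms of $X$ parametrized by $T$ rescale invertible functions (Definition \ref{def:loop}).

\begin{thmB}
Let $X$ be an integral scheme over a ring, and let $n=n(X)$.
\begin{enumerate}
\item[(a)] Every partner $Y$ of $X$ satisfies $X\times T\simeq Y\times T$.
\item[(b)] If $n=0$, cancellation holds for $X$. If $n\geq1$, there is an invertible function $f$ on $X$ such that the partners of $X$ are exactly the cyclic covers
\[X^{(k)}=\{t^k=f\}\subset X\times T,\qquad k\geq1,\quad \gcd(k,n)=1.\]
There is a subgroup $H(X)\subset(\Z/n\Z)^*$ containing $-1$ such that $X^{(k)}\simeq X^{(l)}$ if and only if $k$ and $l$ have the same class in $(\Z/n\Z)^*/H(X)$. In particular, $X$ has finitely many partners.
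\item[(c)] Every pair $(n,H)$, where $n\geq2$ and $H\subset(\Z/n\Z)^*$ is a subgroup containing $-1$, is realized by a principal open subset of a complex affine space. Every finite abelian group thus occurs as $(\Z/n\Z)^*/H(X)$.
\end{enumerate}
\end{thmB}

A variety of index $n\geq3$ therefore has at most $\varphi(n)/2$ partners. The varieties of Theorem A(b) have index $n$, so this bound is attained for every $n$ throughout the range $(*)$.

The use of cyclic covers comes from \cite[Proposition 2]{DP}. There, for a semi-invariant $f$ of weight $m$ of a $\Gm$-action, it is shown that the covers of degree $k$ prime to $m$ have isomorphic $\A^1_*$-cylinders and depend only on $\pm k$ modulo $m$. The new point in Theorem B(b) is that a single function accounts for all partners, provided that $\Gm$-actions are replaced by arbitrary families of automorphisms. Theorem B has group-theoretic forerunners in the work of Hirshon \cite{Hi1,Hi2} on isomorphisms $G\times\Z\simeq G'\times\Z$, and in the non-cancellation groups of Hilton--Mislin and Witbooi \cite{Wi}.

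The first section contains the classification of partners and the proof of Theorem A(a). The second one is devoted to the examples needed for Theorems A(b) and B(c), with Kodaira dimension zero in a separate subsection. In the last section we show that $\Gm$-actions alone would not have sufficed: in every dimension $\geq4$, there are smooth factorial affine counter-examples with no nontrivial $\Gm$-action. These cannot be obtained by the constructions of \cite{Du} or \cite{DP}.

\section{A classification of partners}

\subsection{Loops of automorphisms and their slices}

In this subsection and the next, schemes, products and morphisms are taken over a fixed ring, and formulas refer to scheme-valued points. For an integral scheme $X$, we denote by $U(X)$ the group of units of $\cO(X)$. The scheme $X\times T^r$ is integral, and each of its units has a unique expression $ft_1^{k_1}\cdots t_r^{k_r}$ with $f\in U(X)$ and $k_i\in\Z$. Partners of $X$ are again integral.

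\begin{defn}\label{def:loop}
A \emph{loop} on $X$ is an automorphism $\phi:(x,s)\mapsto(\phi_s(x),s)$ of $X\times T$ over $T$ such that $\phi_1=\mathrm{id}_X$. For $f\in U(X)$, the function $f(\phi_s(x))$ is a unit on $X\times T$ which equals $f$ for $s=1$. Hence
\[f(\phi_s(x))=s^{\langle\phi,f\rangle}f(x)\]
for a unique integer $\langle\phi,f\rangle$, the \emph{weight} of $f$ for $\phi$. The \emph{index} $n(X)\geq0$ is the greatest common divisor of all the integers $\langle\phi,f\rangle$.
\end{defn}

\begin{parn}
Every $\Gm$-action is a loop. Loops form a group under composition, and $\langle\phi,f\rangle$ is a homomorphism in each variable. It follows that $n(X)$ is itself a weight. Indeed, it is the greatest common divisor of the entries of some finite matrix $(\langle\phi_i,f_j\rangle)$, and the row and column operations leading to the Smith normal form can be performed on the $\phi_i$ and the $f_j$.

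For a unit $u$ on an integral scheme $W$, we write $W_u$ for the closed subscheme $\{u=1\}$.
\end{parn}

\begin{lem}\label{lem:slice}
Let $\phi$ be a loop on $W$ and let $u,v$ be units of weight $1$ for $\phi$. Then $W\simeq W_u\times T$ and $W_u\simeq W_v$.
\end{lem}

\begin{proof}
The morphism $W_u\times T\to W$, $(w,s)\mapsto\phi_s(w)$, has inverse $w\mapsto(\phi_{u(w)}^{-1}(w),u(w))$. It pulls $v$ back to $s\,v(w)$, so it identifies $W_v$ with the graph of $1/v:W_u\to T$.
\end{proof}

Theorem B(a) follows by induction from the next statement.

\begin{prop}\label{prop:one}
If $X\times T^r\simeq Y\times T^r$ and $r\geq2$, then $X\times T^{r-1}\simeq Y\times T^{r-1}$.
\end{prop}

\begin{proof}
Identify both products with one scheme $W$. Let $\alpha:U(W)\to\Z^r$ be the surjection given by the exponents of the coordinates $t_1,\ldots,t_r$ of the first decomposition. Let $v$ be the last coordinate of the second decomposition, $\psi$ the $\Gm$-action which rescales it, and $K$ the group of units of weight $0$ for $\psi$. Since $U(W)=v^{\Z}\times K$, the group $\Z^r/\alpha(K)$ is cyclic. As $r\geq2$, the elementary divisor theorem shows that $\alpha(K)$ contains a member $\alpha(g)$, $g\in K$, of a basis of $\Z^r$.

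After a monomial change of $t_1,\ldots,t_r$, we may thus assume that $g$ has weight $1$ for the action $\phi$ which rescales $t_r$. The unit $u=vg^{1-\langle\phi,v\rangle}$ has weight $1$ for both $\phi$ and $\psi$. By Lemma \ref{lem:slice},
\[X\times T^{r-1}\simeq W_{t_r}\simeq W_u\simeq W_v\simeq Y\times T^{r-1}.\qedhere\]
\end{proof}

\subsection{Partners as cyclic covers}

\begin{parn}
For $f\in U(X)$ and $k\in\Z$, let $X(f,k)\subset X\times T$ be the closed subscheme $\{t^k=f\}$. Clearly $X(f,1)\simeq X$. For every loop $\phi$, the automorphisms $(x,t)\mapsto(x,t^{-1})$ and $(x,t)\mapsto(\phi_t(x),t)$ of $X\times T$ induce isomorphisms
\begin{equation}\label{eq:moves}
X(f,k)\simeq X(f,-k)\qquad\text{and}\qquad X(f,k)\simeq X(f,k+\langle\phi,f\rangle).
\end{equation}
We call the pair $(f,k)$ \emph{admissible} if $\gcd(\langle\phi,f\rangle,k)=1$ for some loop $\phi$ on $X$.
\end{parn}

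\begin{lem}\label{lem:covers}
Let $X$ be an integral scheme.
\begin{enumerate}
\item[(a)] If $(f,k)$ is admissible, then $X(f,k)\times T\simeq X\times T$.
\item[(b)] Every partner of $X$ is isomorphic to $X(f,k)$ for an admissible pair with $k\geq1$.
\item[(c)] If $k\geq1$ and both $(f,k)$ and $(g,k)$ are admissible, then $X(f,k)\simeq X(g,k)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $W=X\times T$, so that $X(f,k)=W_u$ for $u=t^kf^{-1}$.

(a) Choose a loop $\phi$ and integers $a,b$ with $ak-b\langle\phi,f\rangle=1$. Then $u$ has weight $1$ for the loop
\begin{equation}\label{eq:loopW}
(x,t)\mapsto(\phi_{s^b}(x),s^at)
\end{equation}
on $W$, and Lemma \ref{lem:slice} applies.

(b) Let $Y$ be a partner. By Proposition \ref{prop:one}, we may identify $W$ with $Y\times T$. The coordinate of the second factor of $Y\times T$ is a unit $u=t^kf^{-1}$, of weight $1$ for the action $\psi$ which rescales it, and $Y\simeq W_u=X(f,k)$. Put $a=\langle\psi,t\rangle$, so that $\langle\psi,f\rangle=ak-1$. The composition of $\psi$ with the loop $(x,t)\mapsto(x,s^{-a}t)$ fixes the function $t$. It therefore restricts to a loop $\phi$ on $W_t=X$, for which $\langle\phi,f\rangle=ak-1$. So $(f,k)$ is admissible. If $k<0$, we replace $k$ by $-k$ using \eqref{eq:moves}. If $k=0$, then $\langle\phi,f\rangle=-1$ and \eqref{eq:moves} gives $Y\simeq X(f,1)$.

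(c) Let $\phi'$ and $\phi''$ be loops such that $\langle\phi',f\rangle$ and $\langle\phi'',g\rangle$ are prime to $k$. For each prime $p$ dividing $k$, one of the loops $\phi'$, $\phi''$, $\phi'\phi''$ gives both $f$ and $g$ a weight prime to $p$. By the Chinese Remainder Theorem, there is a product $\phi$ of powers of $\phi'$ and $\phi''$ for which $i=\langle\phi,f\rangle$ and $j=\langle\phi,g\rangle$ are both prime to $k$.

The map $(x,t)\mapsto(x,t^j)$ is an isomorphism $X(f,k)\to X(f^j,k)$: if $cj+ek=1$, its inverse is $(x,t)\mapsto(x,t^cf(x)^e)$. Likewise $X(g,k)\simeq X(g^i,k)$. Now $f^j$ and $g^i$ have the same weight $ij$ for $\phi$, and this weight is prime to $k$. So $t^kf^{-j}$ and $t^kg^{-i}$ have weight $1$ for one and the same loop \eqref{eq:loopW}. Lemma \ref{lem:slice} gives $X(f^j,k)\simeq X(g^i,k)$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{B(b)}]
If $(g,k)$ is admissible, then $\gcd(k,n)=1$. For $n=0$ and $k\geq1$ this forces $k=1$, so $X$ is its only partner by Lemma \ref{lem:covers}(b).

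Suppose that $n\geq1$, and choose $\phi$ and $f$ with $\langle\phi,f\rangle=n$. The pair $(f,k)$ is admissible for every $k\geq1$ prime to $n$. By Lemma \ref{lem:covers}, the partners of $X$ are exactly the schemes $X^{(k)}=X(f,k)$, and the isomorphism class of $X^{(k)}$ does not depend on the choice of $f$. By \eqref{eq:moves}, it depends only on $\pm k$ modulo $n$.

The formula $(x,t)\mapsto(\phi_{s^k}(x),s^nt)$ defines a loop on $X^{(k)}$ for which $t$ has weight $n$. So the index of every partner of $X$ is a positive divisor of $n$. Since being partners is an equivalence relation, all partners of $X$ have index exactly $n$. We may then compute $(X^{(k)})^{(l)}$ by means of the unit $t$, which gives $(X^{(k)})^{(l)}\simeq X^{(kl)}$. The same holds with $X$ replaced by any of its partners. Thus $(k,Y)\mapsto Y^{(k)}$ is a transitive action of $(\Z/n\Z)^*$ on the set of partners of $X$, in which $-1$ acts trivially. We take for $H(X)$ the stabilizer of $X$.
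\end{proof}

\subsection{Rigid varieties and cancellation outside the range $(*)$}

From now on we work over $\C$.

\begin{parn}
We use the following properties of the Kodaira dimension of smooth varieties \cite[Chapter 11]{Ii}. It is invariant under finite \'etale covers, additive for products, and does not decrease on passing to a dense open subset. One has $\kappa(\A^1)=-\infty$ and $\kappa(T)=0$, and all other smooth affine curves have $\kappa=1$.

An affine variety is \emph{rigid} if it has no nontrivial $\Ga$-action. A non-rigid one contains an open subset of the form $Z\times\A^1$, so smooth affine varieties with $\kappa\geq0$ are rigid. By a theorem of Arzhantsev and Gaifullin \cite[Theorem 1]{AG}, the automorphism group of a rigid affine variety has a subtorus containing all other subtori. In particular, any two $\Gm$-actions on such a variety commute.
\end{parn}

\begin{parn}\label{par:cover}
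Suppose that $\langle\phi,f\rangle=n(X)=n\geq1$, and put $F=\{f=1\}\subset X$. The second isomorphism in \eqref{eq:moves} identifies $F\times T=X(f,0)$, as a scheme over $T$, with $X(f,n)$. The latter is the pull-back of $f:X\to T$ by $t\mapsto t^n$, and it is a finite \'etale cover of $X$. In particular, a variety of nonzero index is $\A^1_*$-uniruled.

For an automorphism $g$ of $F$ of order $n$, let $M(F,g)$ be the quotient of $F\times T$ by the group generated by $(x,s)\mapsto(g(x),\zeta^{-1}s)$, where $\zeta=\exp(2\pi i/n)$.
\end{parn}

\begin{prop}\label{prop:rigid}
Every loop on a rigid affine variety $X$ is a $\Gm$-action. If $n(X)=n\geq1$, then $F$ has an automorphism $g$ of order $n$ such that $X^{(k)}\simeq M(F,g^k)$ for all $k\geq1$ prime to $n$.
\end{prop}

\begin{proof}
A $\Ga$-action on $X\times T$ fixes units, hence preserves each $X\times\{t\}$. So $X\times T$ is rigid. The action $\lambda\cdot(x,t)=(x,\lambda t)$ therefore commutes with its conjugate by a loop $\phi$, which is $(x,t)\mapsto(\phi_{\lambda t}\phi_t^{-1}(x),\lambda t)$. This means that $\phi_{\lambda t}\phi_t^{-1}$ is independent of $t$, hence equal to $\phi_\lambda$. So $\phi$ is an action.

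Now let $\langle\phi,f\rangle=n$. The action $\phi$ is faithful, since otherwise dividing by its kernel would give $f$ a smaller positive weight. Every orbit meets $F$, so $g=\phi_\zeta|_F$ has order $n$. The Galois group of the cover $F\times T\to X$, $(x,s)\mapsto\phi_s(x)$, is generated by $(x,s)\mapsto(g(x),\zeta^{-1}s)$, whence $X\simeq M(F,g)$. The same description, applied to the action $(x,t)\mapsto(\phi_{s^k}(x),s^nt)$ and the unit $t$ on $X^{(k)}$, gives $X^{(k)}\simeq M(F,g^k)$.
\end{proof}

All partners of such an $X$ are thus principal $\Gm$-bundles over the same quotient stack $[F/\mu_n]$, as in the examples of \cite{Du}. The next proof also recovers the cases already known from \cite{IF,Yo,Fr,Du,DP}.

\begin{proof}[Proof of Theorem \textup{A(a)}]
Let $X$ be a smooth affine variety for which cancellation fails. By Theorem B(b), its index $n$ is at least $3$. We keep the notation of \S\ref{par:cover}. For a prime $p$ dividing $n$, the function $f$ is not a $p$-th power in $\C(X)$: by normality, a $p$-th root would be a unit, of weight $n/p$. So $t^n-f$ is irreducible over $\C(X)$, and $F$ is a smooth irreducible affine variety of dimension $d-1$. Hence
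\[\kappa(X)=\kappa(F\times T)=\kappa(F)\leq d-1.\]
It remains to exclude the cases where $F$ is a point, $\A^1$ or $T$. Note that $X$ has no direct factor $T$, because $n\neq1$.

If $F$ is a point, then $f:X\to T$ is an isomorphism, which is impossible. If $F\simeq\A^1$, then $f$ is an \'etale locally trivial $\A^1$-bundle with affine-linear transition functions, that is, a torsor under a line bundle on $T$. Since $\mathrm{Pic}(T)=0$ and $H^1(T,\cO_T)=0$, we get $X\simeq\A^1\times T$, which is again impossible.

If $F\simeq T$, then $\kappa(X)=0$. So $X$ is rigid, and $X\simeq M(T,g)$ with $g$ of order $n\geq3$. The automorphisms $x\mapsto c/x$ of $T$ have order $2$, hence $g$ has the form $x\mapsto cx$. Then $X$ is the quotient of the torus $T^2$ by a finite subgroup. So $X\simeq T^2$, a contradiction.
\end{proof}

\section{Non-cancellation in every remaining Kodaira dimension}

Throughout this section, $n\geq2$ is fixed and $C=\A^1\setminus\{2,3\}$. Factoriality will be checked by Nagata's criterion: a noetherian domain is factorial if it becomes so after inverting finitely many prime elements.

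Lower bounds for $\kappa$ will come from the following observation. If $g_1,\ldots,g_d$ are nonzero rational functions on a smooth variety $X$ of dimension $d$, then $\dlog g_1\wedge\cdots\wedge\dlog g_d$ has at most simple poles on every smooth completion $\overline X$. If this form is regular on $X$, it is therefore a global section of $\omega_{\overline X}(\log D)$, where $D=\overline X\setminus X$ is an SNC boundary.

\subsection{Non-cancellation in nonzero Kodaira dimension}

For a variety $X$, let $R(X)\subset\cO(X)$ be the subalgebra generated by the functions which omit at least two values. It is preserved by isomorphisms. Such functions were already used by Freudenburg \cite[\S5]{Fr} to obtain a criterion for cancellation.

\begin{lem}\label{lem:base}
Let $(b_1,\ldots,b_r):X\to B=C^r$ be a dominant morphism from a variety. Then every loop on $X$ preserves each of its fibers. If moreover $U(X)=U(B)\times t^{\Z}$, where $t$ has nonzero weight for some loop, then $R(X)=\cO(B)$.
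\end{lem}

\begin{proof}
The first assertion holds because every morphism $T\to C$ is constant. For the second, $\cO(B)$ is generated by the functions $b_i$, $1/(b_i-2)$ and $1/(b_i-3)$, each of which omits two values. Conversely, if $g$ omits two values $\alpha\neq\beta$, then $g-\alpha=vt^j$ with $v\in U(B)$. If $j\neq0$, this unit has nonzero weight for some loop, so it takes every nonzero value, including $\beta-\alpha$. Hence $j=0$ and $g\in\cO(B)$.
\end{proof}

\begin{parn}
Let $r\geq1$ and $e,c\geq0$, and let $a=(a_1,\ldots,a_r)$ be a sequence of positive integers prime to $n$. On $T\times\A^r$, with coordinates $t,y_1,\ldots,y_r$, put $b_i=t^{a_i}y_i^n$. We define
\begin{align*}
S(a)&=\{(b_i-2)(b_i-3)\neq0\ \text{for all } i\}\subset T\times\A^r,\\
P_{e,c}(a)&=\{z_0z_1\cdots z_e=b_1-1\}\subset S(a)\times\A^{e+1}\times\A^c,
\end{align*}
where $z_0,\ldots,z_e$ are the coordinates of $\A^{e+1}$. Note that $P_{0,c}(a)\simeq S(a)\times\A^c$. We denote by $\bar a\subset\Z/n\Z$ the set of residues of the $a_i$.
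\end{parn}

\begin{prop}\label{prop:P}
The variety $P=P_{e,c}(a)$ has the following properties.
\begin{enumerate}
\item[(a)] It is smooth, affine, rational and factorial, of dimension $r+1+e+c$.
\item[(b)] Its Kodaira dimension is $r$ if $c=0$, and $-\infty$ otherwise.
\item[(c)] Its index is $n$, and $P^{(k)}\simeq P_{e,c}(ka)$.
\item[(d)] If $P\simeq P_{e,c}(a')$, then $\bar a'=\bar a$ or $\bar a'=-\bar a$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $P\to B=C^r$ be the dominant morphism given by the $b_i$. For $\gamma\in\C^*$, the divisor $\{b_i=\gamma\}$ of $T\times\A^r$ is smooth, and it is irreducible because $\gcd(a_i,n)=1$. So $U(S(a))=U(B)\times t^{\Z}$, and $b_1-1$ is a prime element of $\cO(S(a))$ defining a smooth divisor. It follows that $P$ is smooth and irreducible, and that $z_0,\ldots,z_e$ are pairwise non-associated primes of $\cO(P)$. The open subset $\{z_1\cdots z_e\neq0\}$ is isomorphic to $S(a)\times T^e\times\A^c$. Hence $P$ is rational and factorial. A unit of $P$ is the product of a unit of $S(a)$ and a Laurent monomial in the primes $z_1,\ldots,z_e$, and this monomial must be trivial. Thus
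\[U(P)=U(B)\times t^{\Z}.\]

(b) We may assume that $c=0$. The open subset $S(a)\cap T^{r+1}$ of $T^{r+1}$ is invariant under the subtorus $\{(s^n,s^{-a_1},\ldots,s^{-a_r})\}$. It is therefore isomorphic to $B'\times T$, with $B'$ smooth of dimension $r$. So $P$ contains $B'\times T^{e+1}$ as an open subset, and $\kappa(P)\leq r$.

For $\gamma\in\{2,3\}^r$, consider the form
\[\omega_\gamma=\dlog t\wedge\bigwedge_{i=1}^r\dlog(b_i-\gamma_i)\wedge\bigwedge_{j=1}^e\dlog z_j.\]
It is nonzero, since $t,b_1,\ldots,b_r,z_1,\ldots,z_e$ are algebraically independent. It is regular on $P$, since
\[db_1\wedge\dlog z_1\wedge\cdots\wedge\dlog z_e=dz_0\wedge\cdots\wedge dz_e.\]
So the $\omega_\gamma$ are logarithmic canonical forms on $P$. Their ratios include the $r$ algebraically independent functions $(b_i-2)/(b_i-3)$, whence $\kappa(P)\geq r$.

(c) The $\Gm$-action $t\mapsto s^nt$, $y_i\mapsto s^{-a_i}y_i$, fixing the other coordinates, gives $t$ weight $n$. Let $\phi$ be any loop and put $N=\langle\phi,t\rangle$. By Lemma \ref{lem:base}, $\phi$ fixes $b_1$, so $s^{a_1N}=(y_1/\phi^*y_1)^n$ in $\C(P)(s)$. Thus $n$ divides $a_1N$, hence $N$. As elements of $U(B)$ have weight $0$, we obtain $n(P)=n$. So $P^{(k)}\simeq P(t,k)\simeq P_{e,c}(ka)$.

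(d) By Lemma \ref{lem:base}, $R(P)=\cO(B)$. So $U(P)/R(P)^*$ is an infinite cyclic group, which we identify with $\Z$ by means of $t$. Let $E\subset\Z$ be the set of classes of those units $u$ for which $ug^n$ is a prime element of $R(P)$ for some $g\in\cO(P)$. Up to a global sign, $E$ depends only on the isomorphism class of $P$. It is therefore enough to show that
\[E=\bigcup_{i=1}^r(a_i+n\Z).\]
The inclusion $\supset$ follows from $b_i=t^{a_i+nj}(t^{-j}y_i)^n$.

Conversely, let $p=ug^n$ be a prime of $\cO(B)$. Consider the locally closed subvariety of $P$ on which $t=z_1=\cdots=z_e=1$, $y_1\cdots y_r\neq0$, and the coordinates of $\A^c$ vanish. It is a finite \'etale cover of $\{b_1\cdots b_r\neq0\}\subset B$. If $p$ were not associated to any $b_i$, it would define a nonempty reduced divisor on this cover, contradicting $p=ug^n$. So $ug^n=vt^{a_i}y_i^n$ for some $i$ and some $v\in U(B)$. By normality $w=y_i/g$ is a unit, and the class of $u=vt^{a_i}w^n$ lies in $a_i+n\Z$.
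\end{proof}

\begin{proof}[Proof of Theorem \textup{A(b)} for $\kappa\neq0$]
Take $a=(1,\ldots,1)$. By Proposition \ref{prop:P}, $P=P_{e,c}(a)$ has index $n$ and $H(P)=\{\pm1\}$. So it is $\A^1_*$-uniruled by \S\ref{par:cover}, and for $n\geq3$ it has exactly $\varphi(n)/2$ partners. For $1\leq\kappa\leq d-1$, we choose $(r,e,c)=(\kappa,d-1-\kappa,0)$. For $\kappa=-\infty$ and $d\geq3$, we choose $(r,e,c)=(1,0,d-2)$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{B(c)}]
Let $a$ consist of one positive representative of each element of $H$. Then $S(a)$ has index $n$. If $S(ka)\simeq S(a)$, then $kH=\pm H=H$ by Proposition \ref{prop:P}(d), so $k\in H$. Conversely, if $k\in H$, then $ka$ is a permutation of $a$ modulo $n$. Permuting the $y_i$ and multiplying them by suitable powers of $t$ then gives $S(ka)\simeq S(a)$. Thus $H(S(a))=H$.

To obtain the group $\prod_i\Z/m_i\Z$, choose distinct primes $p_i\equiv1\pmod{2m_i}$. Put $n=\prod_ip_i$, and let $H$ be the product of the subgroups of $m_i$-th powers in $(\Z/p_i\Z)^*$. Each of these has even order, so $-1\in H$.
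\end{proof}

\subsection{Non-cancellation in Kodaira dimension zero}

Let $d\geq3$ and $m=d-2$. For $k\geq1$ prime to $n$, consider the hypersurface
\[V_k=\{x_1\cdots x_m\,yz=1+x_1+\cdots+x_m+t^ky^n\}\subset T\times\A^{m+2}.\]
We will distinguish these varieties by the isotropy representations of their $\Gm$-actions. Together with Theorem B, the next proposition completes the proof of Theorem A.

\begin{prop}\label{prop:V}
The variety $V_k$ is smooth, affine, rational and factorial, of dimension $d$, Kodaira dimension $0$ and index $n$. One has $V_k\simeq V_1^{(k)}$, and $V_k\simeq V_l$ if and only if $k\equiv\pm l\pmod n$.
\end{prop}

\begin{proof}
Write $Q=1+\sum_ix_i+t^ky^n$ and $\Phi=x_1\cdots x_myz-Q$. Where $\partial\Phi/\partial t$ vanishes we have $y=0$, hence $\partial\Phi/\partial x_1=-1$. So $V_k$ is smooth. It is irreducible because $\Phi$ has degree one in $z$, with coprime coefficients. The polynomials $Q|_{y=0}$ and $Q|_{x_i=0}$ are irreducible; for $m=1$ this uses $\gcd(k,n)=1$. So $x_1,\ldots,x_m,y$ are pairwise non-associated primes of $\cO(V_k)$. Their common non-vanishing locus is a torus $T^d$ with coordinates $t,x_1,\ldots,x_m,y$. Hence $V_k$ is rational and factorial, and $\kappa(V_k)\leq0$. The form
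\[\Omega=\dlog t\wedge\dlog x_1\wedge\cdots\wedge\dlog x_m\wedge\dlog y=\frac{dt\wedge dx_1\wedge\cdots\wedge dx_m\wedge dy}{t\,\partial\Phi/\partial z}\]
is, up to a unit, the Poincar\'e residue form of the smooth hypersurface $V_k$. It is therefore regular, and $\kappa(V_k)=0$.

We claim that every $\Gm$-action on $V_k$ is a power of the faithful action
\[\lambda_k(s):(t,x,y,z)\mapsto(s^nt,\,x,\,s^{-k}y,\,s^kz).\]
Let $\delta$ be the vector field generating a given action. By equivariant completion \cite{Su} and functorial resolution of singularities \cite[Chapter 3]{Ko}, the action extends to a smooth completion of $V_k$ with SNC boundary, and $\delta$ is tangent to every boundary component. So the contraction $\iota_\delta\Omega$ is a $(d-1)$-form with logarithmic poles at infinity. Such forms do not depend on the completion and are preserved by pull-back \cite[Chapter 11]{Ii}. On a torus they are translation invariant, as one sees on the completion $(\mathbb{P}^1)^d$. Restricting to $T^d\subset V_k$, we obtain
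\[\delta=\alpha\,t\partial_t+\beta\,y\partial_y+\sum_i\xi_i\,x_i\partial_{x_i}\]
with constant coefficients. These are eigenvalues of $\delta$ on $\cO(V_k)$, hence integers.

The derivation $\delta$ preserves the ideals $(y)$ and $(x_1)$ of $\cO(V_k)$, and both contain $Q$. So both contain
\[\delta(Q)=\sum_i\xi_ix_i+(k\alpha+n\beta)\,t^ky^n.\]
Modulo $y$, this says that the linear form $\sum\xi_ix_i$ vanishes on the affine hyperplane $1+\sum x_i=0$. So all $\xi_i$ are zero. Modulo $x_1$, we then get $k\alpha+n\beta=0$. Thus $(\alpha,\beta)$ is an integer multiple of $(n,-k)$, which proves the claim.

Since $\kappa(V_k)=0$, every loop on $V_k$ is an action by Proposition \ref{prop:rigid}. A unit of $V_k$ is a constant times a Laurent monomial in $t,x_1,\ldots,x_m,y$, in which the primes $x_i$ and $y$ cannot occur. So $n(V_k)=\langle\lambda_k,t\rangle=n$, and $V_1^{(k)}\simeq V_1(t,k)\simeq V_k$. In particular, $V_k\simeq V_l$ when $k\equiv\pm l\pmod n$.

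Conversely, by the claim, an isomorphism $V_k\to V_l$ carries $\lambda_k$ to $\lambda_l$ or to its inverse. The fixed locus of $\mu_n\subset\Gm$ in $V_k$ is the nonempty set $\{y=z=0\}$. At each of its points, $\mu_n$ acts trivially on the normal line to $V_k$, because $\Phi$ is invariant. So the nontrivial characters of $\mu_n$ on the tangent space of $V_k$ are $\zeta\mapsto\zeta^{k}$ and $\zeta\mapsto\zeta^{-k}$. Comparing with $V_l$ gives $k\equiv\pm l\pmod n$.
\end{proof}

\section{Complements and an open question}

\subsection{Higher dimensional tori and cartesian powers}

\begin{parn}
Theorem 10 of the December 2014 version of \cite{Du} asserts that certain pairs of varieties become isomorphic after multiplication by $T^r$ but by no smaller torus. Proposition \ref{prop:one} shows that this cannot happen for $r\geq2$. The varieties in question are torus bundles defined by two generating $r$-tuples of a finite cyclic Picard group. For $r\geq2$, any two such tuples lie in the same $\mathrm{GL}_r(\Z)$-orbit, so the total spaces are isomorphic. This does not affect the main theorem of \cite{Du}.
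\end{parn}

\begin{parn}
Non-isomorphic affine varieties with isomorphic squares are constructed in \cite{DP}. A similar phenomenon occurs for every counter-example: \emph{if a complex variety $X$ has exactly $N$ partners, then $Y^N\simeq X^N$ for each partner $Y$.} Indeed, we may assume that $n(X)\geq1$. Lemma \ref{lem:covers}(c), applied to the units $f$ and $t$ coming from the two factors of $X\times X^{(l)}$, gives $X^{(k)}\times X^{(l)}\simeq X\times X^{(kl)}$. By induction $(X^{(k)})^N\simeq X^{N-1}\times X^{(k^N)}$, and $k^N\in H(X)$.
\end{parn}

\subsection{Non-cancellation without torus actions}

By Proposition \ref{prop:rigid}, every smooth affine counter-example with $\kappa\geq0$ comes from a $\Gm$-action. By Theorem A this covers all smooth affine surfaces; compare \cite{Yo}. The situation is different in higher dimension.

\begin{thm}\label{thm:noaction}
For all $d\geq4$ and $n\geq3$, there is a smooth rational factorial affine variety of dimension $d$ with exactly $\varphi(n)/2$ partners, none of which admits a nontrivial $\Gm$-action.
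\end{thm}

The construction uses a family of loops on $\A^2$ joining the trivial loop to a nontrivial $\Gm$-action. An affine modification then forces these two behaviours over two points of the parameter curve.

\begin{parn}\label{par:Z}
Let $\tau$ be the coordinate on $C=\A^1\setminus\{2,3\}$. Put $\pi=\tau(\tau-1)$ and
\[A_0=\cO(C\times T\times\A^2)=\cO(C)[t^{\pm1},y,v].\]
Choose a general polynomial $p\in\C[y]$ of degree $4$. The plane curve $\Gamma=\{vp(y)=1\}$ is isomorphic to the complement of five general points of $\mathbb{P}^1$, so it has no nontrivial automorphism. For $k\geq1$ prime to $n$, put
\[q_0=vp(y)-1,\qquad q_1=v(t^ky^n-2)(t^ky^n-3)-t^ky^{n-1},\qquad q=(1-\tau)q_0+\tau q_1,\]
and let
\[Z_k=\{\pi z=q\}\subset C\times T\times\A^2\times\A^1.\]
As $\pi$ and $q$ are coprime, $Z_k$ is integral, with coordinate ring $A=A_0[q/\pi]$.

The coefficient of $v$ in $q_1$ has no zero on $\{q_1=0\}$, so the latter is isomorphic to the surface $S(k)$ of Section 2. The scheme-theoretic fibers of $\tau:Z_k\to C$ are therefore
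\begin{equation}\label{eq:fibers}
T\times\Gamma\times\A^1\ \text{ over }0,\qquad S(k)\times\A^1\ \text{ over }1,\qquad T\times\A^2\ \text{ elsewhere}.
\end{equation}
Hence $Z_k$ is smooth, and $\tau$ and $\tau-1$ are non-associated primes of $A$. Since $A[1/\pi]=A_0[1/\pi]$, the fourfold $Z_k$ is rational and factorial, and $U(Z_k)=U(C)\times t^{\Z}$.
\end{parn}

\begin{lem}\label{lem:descent}
Every automorphism $\sigma$ of the $\C$-algebra $A$ preserves $A_0$.
\end{lem}

\begin{proof}
The subalgebra $\cO(C\times T)$ is generated by the units of $A$. So $\sigma$ preserves it, as well as its fraction field $K$. It follows that $K[\sigma(y),\sigma(v)]=K[y,v]$. Let $w$ be one of $\sigma(y),\sigma(v)$; we have to show that $w\in A_0$. The Jacobian derivation $\mathrm{Jac}(w,\cdot)$ with respect to $y,v$ is a $K$-multiple of a partial derivative in the coordinates $\sigma(y),\sigma(v)$. So it is locally nilpotent on $K[y,v]$.

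Suppose that $w\notin A_0$. Since $w\in A_0[1/\pi]$, it has a pole of some order $j\geq1$ along a divisor $\{\tau=\epsilon\}$ of $\mathrm{Spec}(A_0)$, with $\epsilon\in\{0,1\}$. Let $O$ be the local ring of $C\times T$ along $\{\tau=\epsilon\}$. Then $\pi^jw\in O[y,v]$ has a nonzero residue $\bar w\in\C(t)[y,v]$. As $\pi^jw\in\pi A$, this residue vanishes in $\C(t)[y,v,z]/(q_\epsilon)$, so $q_\epsilon$ divides $\bar w$.

The locally nilpotent derivation $\mathrm{Jac}(\pi^jw,\cdot)$ of $O[y,v]$ reduces to the locally nilpotent derivation $\partial=\mathrm{Jac}(\bar w,\cdot)$ of $\C(t)[y,v]$, which is nonzero because $\bar w\notin\C(t)$. The kernel of a locally nilpotent derivation of a domain of characteristic zero contains all the factors of its nonzero elements. So $\partial(\bar w)=0$ implies $\partial(q_\epsilon)=0$. Dividing $\partial$ by the largest possible power of $q_\epsilon$, we obtain a nonzero locally nilpotent $\C(t)$-derivation of
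\[\C(t)[y,v]/(q_\epsilon)\simeq\C(t)[y,1/h],\]
where $h$ is a polynomial of positive degree in $y$. Such a derivation kills the unit $h$, hence $y$, and so it is zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noaction}]
We first construct a loop on $Z_1$. Write $\mathrm{diag}(s^{-1},s)$ as a product of elementary matrices over the Euclidean ring $\C[s^{\pm1}]$. Multiply the off-diagonal entry of each factor by $\tau$, and call the resulting product $L(\tau,s)$. The matrix $G(\tau,s)=L(\tau,s)L(\tau,1)^{-1}\in\mathrm{SL}_2(\C[\tau,s^{\pm1}])$ satisfies
\[G(0,s)=G(\tau,1)=\mathrm{id},\qquad G(1,s)=\mathrm{diag}(s^{-1},s).\]
Consider the loop $\phi_s(\tau,t,(y,v))=(\tau,s^nt,G(\tau,s)(y,v))$ on $\mathrm{Spec}(A_0)$. For $k=1$, it fixes $q_0$ over $\tau=0$ and multiplies $q_1$ by $s$ over $\tau=1$. Thus
\[(\phi^{\pm1})^*q\equiv(1-\tau+\tau s^{\pm1})\,q\pmod{\pi}.\]
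So $\phi$ and $\phi^{-1}$ preserve $A[s^{\pm1}]$, and $\phi$ lifts to a loop on $Z_1$ for which $t$ has weight $n$.

By Lemma \ref{lem:base}, every loop on $Z_1$ restricts to the fiber $S(1)\times\A^1$, which has index $n$ by Proposition \ref{prop:P}(c). So all weights on $Z_1$ are multiples of $n$. Hence $n(Z_1)=n$, and the partners of $Z_1$ are the varieties $Z_1(t,k)\simeq Z_k$. As seen in the proof of Theorem B(b), each of them has index $n$, attained by the unit $t$.

By Lemma \ref{lem:base} again, $R(Z_k)=\cO(C)$. So an isomorphism $Z_k\to Z_l$ maps fibers of $\tau$ onto fibers of $\tau$. In \eqref{eq:fibers}, only the fiber over $1$ has index different from $1$. Therefore $S(k)\times\A^1\simeq S(l)\times\A^1$, and $k\equiv\pm l\pmod n$ by Proposition \ref{prop:P}(d). So $Z_1$ has exactly $\varphi(n)/2$ partners.

Suppose now that $Z_k$ has a nontrivial $\Gm$-action. We may assume that it is faithful. It fixes $\tau$, and the weight of $t$ is a multiple of $n$. So a generator of $\mu_n$ acts by an automorphism $g$ of order $n$ which fixes $\tau$ and $t$. By Lemma \ref{lem:descent}, $g$ descends to an automorphism of order $n$ of $C\times T\times\A^2$. This automorphism preserves $\{0\}\times T\times\Gamma$, which is the image of the fiber of $Z_k$ over $0$.

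On the plane $\Pi=\{\tau=0,\,t=1\}$, it thus induces an automorphism of finite order which preserves $\Gamma$, hence fixes $\Gamma$ pointwise. An automorphism of finite order of $\A^2$ is conjugate to a linear one \cite{Ka}, so its fixed locus is a point, a curve isomorphic to $\A^1$, or the whole plane. Therefore $g$ is the identity on $\Pi$. Since $g$ also fixes $\tau$ and $t$, its differential at a point of $\Pi$ is unipotent. This differential has finite order, so it is the identity. An automorphism of finite order can be linearized analytically near a fixed point, and so $g$ is trivial, a contradiction.

For $d>4$, we take the varieties $Z_k\times C^{d-4}$. Loops, and in particular $\Gm$-actions, preserve each fiber of the projection to $C^{d-4}$. So these varieties have index $n$ and no nontrivial $\Gm$-action, and they are the partners of $Z_1\times C^{d-4}$. They are distinguished as before by the fibers of their projections to $C^{d-3}$, which are again those listed in \eqref{eq:fibers}.
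\end{proof}

\subsection{Threefolds without torus actions?}

We do not know whether Theorem \ref{thm:noaction} extends to $d=3$. By Proposition \ref{prop:rigid}, a three-dimensional example would have to carry a nontrivial $\Ga$-action, and so would have Kodaira dimension $-\infty$.

\end{document}
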